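\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\pn}{\mathbb{P}}
\newcommand{\en}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\numberwithin{equation}{section}

\title[Epidemic threshold on the configuration model]
{\bf The finite-size epidemic threshold of the contact process on the configuration model with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on the configuration model with power law exponent larger than three, and let the infection rate $\lambda$ vanish as the graph grows. We prove that the logarithm of the extinction time is equivalent to an explicit function of the degrees: a hub of degree $D$ contributes $\lambda^2D$, and every contributing hub but the first pays a toll of order $\log^2(1/\lambda)$. It follows that hubs start to cooperate when $\lambda$ is of order $\log\Delta/\sqrt\Delta$, with $\Delta$ the maximal degree, as predicted by Castellano and Pastor-Satorras. Above this threshold we find the leading constant of the metastable density, whose order for fixed $\lambda$ was obtained in \cite{MVY}.
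\end{abstract}

\section{Introduction}
Our aim is to find how large the infection rate must be, on a finite power law random graph, for the vertices of high degree to sustain an epidemic together, and how long this epidemic then lasts.

\vspace{0.2cm}
In the contact process $(\xi_t)_{t\ge0}$ on a finite graph $G$, each infected vertex recovers at rate $1$ and transmits the infection along each of its edges at rate $\lambda$, see \cite{L}. We always start with all vertices infected, and write $\tau_G$ for the first time at which none is. Our graph is the configuration model $G_n$ on $n$ vertices, whose degrees are independent copies of a positive integer valued random variable $D$ such that
\begin{equation}\label{tail}
\pn(D\ge k)\sim c_0\,k^{1-a}\quad\text{with }a>3,\qquad \nu:=\frac{\en[D(D-1)]}{\en[D]}>1 .
\end{equation}
We set $\tau_n=\tau_{G_n}$, and denote by $\Delta_1\ge\Delta_2\ge\cdots$ the ordered degrees.

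For fixed $\lambda$ the picture is well understood. Chatterjee and Durrett \cite{CD}, building on \cite{BBCS}, showed that the infection persists however small $\lambda$ is. In fact $\log\tau_n$ is of order $n$ \cite{MMVY,BNNS}, and Mountford, Valesin and Yao \cite{MVY} proved that the density of infected sites lies between two constant multiples of $\lambda^{2a-3}/\log^{2a-4}(1/\lambda)$. Can and Schapira \cite{CS} treated the exponents $a\le2$.

Since the limiting threshold is zero, the natural question is how fast the threshold of $G_n$ vanishes. For $a>3$ this has been the subject of a long debate in the physics literature. Extinction is fast when $\lambda$ is below the inverse of the spectral radius \cite{GMT}, which here is of order $\Delta_1^{-1/2}$, and this value was proposed as the threshold in \cite{CP1}. It was then objected that just above it the activity stays confined around a few hubs \cite{GDOM,LSN}, while \cite{BCP} stressed the role of reinfections between distant hubs. Finally Castellano and Pastor-Satorras \cite{CP2}, through a non-rigorous analysis of the cumulative merging percolation of M\'enard and Singh \cite{MS}, predicted a threshold of order $\log\Delta_1/\sqrt{\Delta_1}$. We know of no proof of this prediction. The closest rigorous works seem to be \cite{HD}, on periodic trees, and the recent preprint \cite{GW}, where rates of order $\log K/\sqrt K$ arise on a Galton--Watson tree with hubs of size $K$.

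\vspace{0.2cm}
We let $\lambda=\lambda_n$ depend on $n$, and assume that
\begin{equation}\label{hyp}
\lambda\to0\qquad\text{and}\qquad \lambda^2n^{1/(a-1)}/\log n\to\infty .
\end{equation}
The second condition says that the largest star alone survives for a superpolynomial time. Define
$$\theta=\frac{2(a-3)}{\log\nu}\,\log^2\frac1\lambda,\qquad\qquad 
\Lambda_n=\lambda^2\Delta_1+\sum_{i\ge2}\big(\lambda^2\Delta_i-\theta\big)_+ .$$
We write $X_n\sim Y_n$ when $X_n/Y_n\to1$ in probability. Here is our main result.

\begin{theo}\label{ttime}
Under \eqref{tail} and \eqref{hyp}, one has $\log\tau_n\sim\Lambda_n$.
\end{theo}

Thus on this scale the whole graph does no better than its largest star until $\lambda^2\Delta_2$ reaches $\theta$, that is, until $\lambda$ reaches
$$(1+o(1))\,\sqrt{\frac{a-3}{2\log\nu}}\ \frac{\log\Delta_2}{\sqrt{\Delta_2}} .$$
From there on the hubs join the epidemic one after the other. To describe the three resulting regimes, set
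$$\lambda_n^*=n^{-1/(2a-2)}\log n\qquad\text{and}\qquad \bar\Lambda_n=\frac{c_0}{a-2}\,n\,\lambda^{2a-2}\,\theta^{2-a}.$$

\begin{coro}\label{cor}
Assume \eqref{tail} and \eqref{hyp}.
\begin{itemize}
\item[(i)] If $\lambda/\lambda^*_n\to0$, then $\log\tau_n\sim\lambda^2\Delta_1$.
\item[(ii)] If $\lambda/\lambda_n^*\to x\in(0,\infty)$, then $\log\tau_n/\log^2n$ converges in law to
$$x^2Z_1+\sum_{i\ge2}\Big(x^2Z_i-\frac{a-3}{2(a-1)^2\log\nu}\Big)_+,$$
where $Z_i=(c_0/\Gamma_i)^{1/(a-1)}$ and $\Gamma_1<\Gamma_2<\cdots$ is a Poisson process of rate one on $(0,\infty)$.
\item[(iii)] If $\lambda/\lambda_n^*\to\infty$, then $\log\tau_n\sim\bar\Lambda_n$.
\end{itemize}
\end{coro}

Our second result gives the prevalence in the last regime.

\begin{theo}\label{tdens}
Assume \eqref{tail}, $\lambda\to0$ and $\lambda/\lambda_n^*\to\infty$. If $\theta\le\log t_n\le(1-\delta)\bar\Lambda_n$ for some fixed $\delta>0$, then
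$$\frac{|\xi_{t_n}|}{n}\ \sim\ \rho_n:=\frac{a-1}{a-2}\,c_0\,\lambda^{2a-3}\,\theta^{2-a}.$$
\end{theo}

As $\lambda$ may tend to zero arbitrarily slowly, these theorems also give the small $\lambda$ asymptotics of the exponential rate in \cite{MMVY}, and the constant left open in \cite{MVY} for $a>3$, see Section \ref{secfixed}.

\vspace{0.2cm}
A few words on the proofs are in order. A star with $d$ leaves survives for a time close to $\exp(\lambda^2d)$, see \cite{HD,J}. A typical hub is at distance about $\theta/\log(1/\lambda)$ from the nearest other one, so passing the infection between them takes a time close to $e^\theta$. Comparing these two times is the heuristic of \cite{BCP,CP2}. To go from there to the sum defining $\Lambda_n$, we use the main idea of Can and Schapira \cite[Proposition 4.1]{CS}. If one surviving star can reinfect the others, then extinction requires all of them to fail at about the same time, and their lifetimes multiply. See also \cite[Proposition 2.9]{SV} for a product inequality of this kind.

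In \cite{CS} the centers are at distance two, the stars are larger than $\log n$, and constant factors are lost in the exponent. Here the centers are far apart, their number can be arbitrarily large compared with their size, and each star must be charged exactly one transmission time. This is done in Proposition \ref{pchain}. For the matching upper bound, we let each hub die at its own moment within a window of length almost $e^\theta$, during which we forbid all transmissions between hubs. The cost of this scenario is computed with Harris' inequality.

\vspace{0.2cm}
The plan is as follows. Section 2 gathers notation and estimates on the graph. In Section 3 we find in $G_n$ a chain of stars through almost all the relevant hubs, and in Section 4 we study the process on such a chain. Theorems \ref{ttime} and \ref{tdens} are proved in Sections 5 and 6, and the last section deals with fixed infection rates.

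\section{Preliminaries}
\subsection{Graphical construction.}
We put \emph{recovery marks} at rate $1$ on each vertex and \emph{arrows} at rate $\lambda$ on each oriented edge, according to independent Poisson processes on $\mathbb R$. Loops are ignored. An \emph{infection path} moves forward in time, may jump along arrows, and avoids recovery marks. Then $\xi_t$ is the set of vertices reached at time $t$ by infection paths starting at time $0$. We use $\bP$ and $\bE$ when the graph is fixed.

The following facts are classical \cite{L}. The process is self-dual and increasing in the graph, and the law of $\xi_t$ is stochastically decreasing in $t$. Call an event \emph{decreasing} if it is preserved by deleting arrows and adding recovery marks. Then decreasing events are positively correlated (Harris' inequality). Finally, by \cite[Lemma 4.5]{MMVY}, on any finite graph and for all $s>0$,
\begin{equation}\label{geom}
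\bP(\tau_G\le s)\le s/\bE(\tau_G).
\end{equation}

\subsection{The random graph and some notation.}
Each vertex $v$ of $G_n$ receives $D_v$ half-edges, and these are matched uniformly. If $\ell_n=\sum_vD_v$ is odd we first add one half-edge, which affects no estimate. The matching can be revealed one pair at a time, in any order. Given the degrees, $k$ prescribed disjoint pairs all belong to it with probability
\begin{equation}\label{pairs}
\prod_{i=1}^k(\ell_n-2i+1)^{-1}\le(e/\ell_n)^k ,
\end{equation}
and the left-hand side is $(1+o(1))\ell_n^{-k}$ when $k=O(\log n)$.

Unless otherwise stated, we assume \eqref{tail} and \eqref{hyp}, and take $n$ large. We fix $\eps\in(0,1/20)$, on which the constants $c$ and $C$ may depend. We abbreviate ``with probability tending to one'' by w.h.p., and use $O_\pn$ and $o_\pn$ in the usual sense. Set
$$L=\log(1/\lambda),\qquad r=\frac{2(a-3)}{\log\nu}L,\qquad N=n\lambda^{2(a-1)},$$
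so that $\theta=rL$, $\nu^r=\lambda^{-2(a-3)}$ and $L\le\log n$. The \emph{weight} of $v$ is $w_v=\lambda^2D_v$. For a set $U$ of vertices, $D(U)$ and $w(U)$ are its total degree and weight. We let $\Sigma_n=w(\{v:w_v\ge\theta/2\})$. Note that $\lambda/\lambda_n^*\to\infty$ if and only if $N\theta^{1-a}\to\infty$.

\subsection{Estimates on the graph.}
\begin{lem}\label{ldeg}
The following assertions hold.
\begin{itemize}
\item[(i)] $\ell_n\sim n\en[D]$ and $\nu_n:=\ell_n^{-1}\sum_vD_v(D_v-1)\sim\nu$. With $p=(a+1)/2$, w.h.p. $D(U)\le C|U|^{1-1/p}n^{1/p}$ for all $U$.
\item[(ii)] If $N\theta^{1-a}\to\infty$, then $\Lambda_n\sim\bar\Lambda_n$. Moreover for fixed $x>0$, the set $U=\{v:w_v\ge x\theta\}$ satisfies
$$|U|\sim c_0N(x\theta)^{1-a}\qquad\text{and}\qquad w(U)\sim\tfrac{a-1}{a-2}\,c_0N(x\theta)^{2-a}.$$
\item[(iii)] $\Sigma_n=O_\pn(\Lambda_n)$, both $\log n$ and $w(\{v:w_v>L^3\})$ are $o_\pn(\Lambda_n)$, and w.h.p. $N\le L^{2a}\Lambda_n$.
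\end{itemize}
\end{lem}
\begin{proof}
Since $2<p<a-1$, Part (i) follows from the law of large numbers and H\"older's inequality. By \eqref{tail}, for $j\in\{0,1,2\}$ and $x/\lambda^2\to\infty$,
\begin{equation}\label{mom}
\en\sum_vw_v^j\,\one(w_v\ge x)=(1+o(1))\,\frac{a-1}{a-1-j}\,c_0Nx^{j+1-a}.
\end{equation}
This and Chebyshev's inequality give (ii).

For (iii), note first that $\log n=o_\pn(\lambda^2\Delta_1)$ by \eqref{hyp}. Passing to subsequences, we may assume that $N\theta^{1-a}$ either diverges or is bounded. In the first case the other claims follow from (ii) and \eqref{mom}. In the second case $N=O(L^{2a-2})$, the number of weights above $\theta/2$ is tight, and w.h.p. no weight exceeds $L^3$. We conclude since every weight is at most $\Lambda_n$.
\end{proof}

The next definitions serve only for the upper bounds. Let
$$\kappa=\min(\eps(a-3),1/2)\qquad\text{and}\qquad\beta=\kappa/(10a).$$
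We call \emph{hubs} the elements of $\kH=\{v:w_v\ge\lambda^{3\beta}\}$, and the other vertices \emph{ordinary}. Let $A$ be the adjacency matrix of the ordinary vertices, with multiplicities and without loops. Norms are $\ell^2$ norms. For $U\subset\kH$ and $z$ ordinary, let $b_U(z)$ be the number of edges between $z$ and $U$, and write $b_u=b_{\{u\}}$. Put $Q=\sum_zb_\kH(z)(b_\kH(z)-1)$ and $Q_u=(\|b_u\|^2-D_u)_+$, so that
\begin{equation}\label{normb}
\|b_U\|^2\le D(U)+Q\qquad\text{and}\qquad\sum_{u\in\kH}Q_u\le Q .
\end{equation}
Let $Q'$ be the number of edges between hubs.

An edge is \emph{thin} if both its ends have degree at most $\lambda^{-\beta}$. Consider a self-avoiding path joining two distinct hubs, all of whose inner vertices (if any) are ordinary. It is \emph{short} if it has at most $r/\beta+2$ edges, of which at most $(1-\eps)r$ are thin. A hub is \emph{bad} if it is the end of a short path, and \emph{good} otherwise. We denote by $\kB$ the set of bad hubs.

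\begin{lem}\label{lhub}
W.h.p. one has
\begin{itemize}
\item[(i)] $\|\lambda A\|\le C\lambda^{3\beta/2}$,
\item[(ii)] $|\kH|+w(\kH)\le\lambda^{-\kappa/3}N$,
\item[(iii)] $|\kB|+w(\kB)+Q+Q'\le\lambda^\kappa N$.
\end{itemize}
\end{lem}
\begin{proof}
We condition on the degrees and use Lemma \ref{ldeg} (i). By \eqref{pairs}, a set $U$ of size $s$ spans at least $ks$ edges with probability at most
$$\frac1{(ks)!}\Big(\frac{eD(U)^2}{2\ell_n}\Big)^{ks}\le\Big(\frac Ck\,(s/n)^{1-2/p}\Big)^{ks}.$$
For a large constant $k$, the sum over all sets of size $s$ is at most $(s/2n)^s$. So w.h.p. every subgraph has a vertex of degree less than $2k$. Removing such vertices one by one, we orient the edges with out-degrees less than $2k$. Then $A=B+B^T$, where $B$ has row sums at most $2k$ and column sums at most $\lambda^{3\beta-2}$. Hence $\|B\|^2\le2k\lambda^{3\beta-2}$, which proves (i).

By \eqref{mom} and Markov's inequality, w.h.p. $\sum_{u\in\kH}(1+w_u+w_u^2)\le\lambda^{-\kappa/3}N$. This gives (ii), and also
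$$D(\kH)/\ell_n\le\lambda^{2(a-2)-\kappa/3}.$$
The conditional mean of $Q+Q'$ is at most $CD(\kH)^2/\ell_n\le C\lambda^{2(a-3)-2\kappa/3}N$, which is $o(\lambda^\kappa N)$.

Next let $\delta_n=\ell_n^{-1}\sum_vD_v^2\,\one(D_v>\lambda^{-\beta})$. W.h.p. $\delta_n\le\lambda^{\beta(a-3)/2}$. Consider a short path with $m$ inner vertices, $j$ of which have degree larger than $\lambda^{-\beta}$. It has at least $m-1-2j$ thin edges, so $m\le(1-\eps)r+1+2j$, and also $m\le CL$. Therefore the conditional mean number of short paths starting from a hub $u$ is at most
$$2\,\frac{D_uD(\kH)}{\ell_n}\sum_{m,j}\binom mj\nu_n^m\delta_n^j\le CL\,\frac{D_uD(\kH)}{\ell_n}\,\nu_n^{(1-\eps)r}\sum_{j\ge0}(CL\delta_n)^j\le w_u\,\lambda^{2\eps(a-3)-\kappa/3-\beta}.$$
So the conditional mean of $|\kB|+w(\kB)$ is at most $\lambda^{4\kappa/3-\beta}N=o(\lambda^\kappa N)$. Markov's inequality gives (iii).
\end{proof}

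\section{Existence of a long chain of stars}
A {\bf chain of stars} with link length $h$ consists of disjoint stars $S_1,\dots,S_K$ and, for each $i<K$, a path with $h$ edges joining the centers of $S_i$ and $S_{i+1}$. The interiors of these paths are disjoint from each other and from the stars. Let
$$\kS=\{v:(1+10\eps)\theta\le w_v\le L^3\}.$$

\begin{prop}\label{pexist}
W.h.p. the following hold. A vertex of maximal degree has at least $(1-\eps)\Delta_1$ distinct neighbors. If $\kS\neq\varnothing$, then $G_n$ contains a chain of stars with link length $h\le(1+\eps)r$, whose centers are all the elements of $\kS$ except at most $3|\kS|/L^2$, and in which the star centered at $u$ has at least $(1-\eps)D_u$ leaves.
\end{prop}
\begin{proof}
We condition on the degrees. Distinguishing two cases as in the proof of Lemma \ref{ldeg}, we may assume that $NL^{-2a}\le|\kS|\le N$ whenever $\kS\ne\varnothing$. Let $\gamma\in(0,1)$ be a small constant, and set
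$$\nu'=\nu^{1-\gamma},\qquad R=\Big\lceil\frac{(a-3+\gamma)L}{\log\nu'}\Big\rceil,\qquad m_0=\lceil\lambda^{-2}\rceil,\qquad m_{j+1}=\lceil\nu'm_j\rceil .$$
We choose $\gamma$ so that $h:=2R+1\le(1+\eps)r$. Note that $M:=m_R$ lies between $\lambda^{1-a-\gamma}$ and $C\lambda^{1-a-\gamma}$. Fix also $B$ such that $\en[D(D-1);D\le B]/\en[D]>\nu^{1-\gamma/2}$.

\vspace{0.2cm}
\emph{Growing disjoint trees.} We reveal part of the matching, treating the vertices $u\in\kS$ in turn. At any moment, call \emph{fresh} a vertex outside $\kS$ with no matched half-edge. We reserve two disjoint sets $X_0^+$ and $X_0^-$ of $m_0$ half-edges of $u$, and match the others. The fresh vertices reached in this way are the leaves of $u$. Then, for each sign and for $j<R$, we match the half-edges of $X_j^\pm$ that are still free. Each time a fresh vertex of degree at most $B$ is reached, its other half-edges are put in $X_{j+1}^\pm$, until this set has $m_{j+1}$ elements. We call $u$ \emph{successful} if it gets at least $(1-\eps)D_u$ leaves, if all its sets $X_j^\pm$ get filled, and if $X_R^+$ and $X_R^-$ both keep at least $M/2$ free half-edges once all of $\kS$ has been treated.

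The total number of pairs revealed is at most $N(CM+L^3\lambda^{-2})=o(n)$. By Lemma \ref{ldeg} (i), the vertices which are not fresh always carry $o(n)$ half-edges. So, given the past, each step reaches a fresh vertex with probability $1-o(1)$, and offers a number of new half-edges which lies in $[0,B]$ and has mean at least $\nu^{1-\gamma/2}$, for $n$ large. Also, in any of our sets of $m$ half-edges, the number of those that get picked as partners is dominated by a binomial variable of mean $o(m)$. All these sets have at least $\lambda^{-2}$ elements, and $m_0=o(D_u)$. By the Chernoff and Azuma bounds, each of the $O(L)$ stages for $u$ fails with probability at most $\exp(-c\lambda^{-2})$. Hence by Markov's inequality, w.h.p. all but at most $|\kS|/L^2$ vertices of $\kS$ are successful. The argument for the leaves, applied to a vertex of maximal degree alone, proves the first assertion.

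\vspace{0.2cm}
\emph{Connecting the trees.} Now match the remaining half-edges. For distinct successful $u$ and $v$, draw an arc from $u$ to $v$ if a half-edge of the set $X_R^+$ of $u$ is matched with one of the set $X_R^-$ of $v$. Let $k=\lceil|\kS|/L^2\rceil$, and let $U,U'$ be disjoint sets of $k$ successful vertices. Matching the free outgoing half-edges of $U$ one by one gives at least $kM/4$ trials. So there is no arc from $U$ to $U'$ with probability at most $\exp(-k^2M^2/(8\ell_n))$. Since $kM^2/\ell_n\ge cL^{-2a-2}\lambda^{-2\gamma}$ and there are at most $(eL^2)^{2k}$ pairs $(U,U')$, w.h.p. every pair is joined by an arc.

We conclude with an argument from \cite{BKS}. Run a depth-first search on this directed graph. At some moment there are as many finished vertices as unvisited ones. No arc goes from the former to the latter, so both numbers are at most $k-1$. The stack is then a directed path which misses at most $2k-2\le2|\kS|/L^2$ successful vertices. Each of its arcs gives a path of length $h$ in $G_n$, and these paths have the required disjointness by construction.
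\end{proof}

\section{Contact process on a chain of stars}
We start with one star. The exponent below is known \cite{HD,J}, but we need a bound that is uniform in $\lambda$.

\begin{lem}\label{lstar}
Let $\lambda\le\eps/3$, let $S$ be a star with $d$ leaves, and let
$$x\le(1-2\eps)\lambda^2d-1/\eps-\log(1+\lambda d).$$
Then $\bE(\tau_S)\ge e^x$, and each leaf is infected at time $T$ with probability at least $(1-2\eps)\lambda-Te^{-x}$.
\end{lem}
\begin{proof}
Let $\zeta=1/(1+(1-\eps)\lambda)$. For a configuration with $k$ infected leaves, set $g=\zeta^k$ if the center is healthy, and $g=\eps\zeta^k$ otherwise. Let $\mathcal L$ be the generator. Then $\mathcal Lg=0$ in the first case, while in the second
$$\mathcal Lg=(1-\eps)\,\zeta^k\,\big[1+\eps\lambda k-\eps\lambda^2\zeta(d-k)\big].$$
The bracket is at most $1+\lambda d$, and it is positive only if $(1+\lambda)\lambda k>(1-\lambda)\lambda^2d-1/\eps$. For such $k$ we have
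$$k\log(1/\zeta)\ge(1-\eps)(1-\lambda)\lambda k\ge(1-2\eps)\lambda^2d-1/\eps.$$
So $\mathcal Lg\le(1-\eps)e^{-x}$ everywhere. As $g$ is at most $\eps$ initially and equals $1$ at extinction, Dynkin's formula gives $\bE(\tau_S)\ge e^x$. It also shows that the process started from one leaf is extinct at time $T$ with probability at most $\zeta+Te^{-x}$. The second claim follows by duality.
\end{proof}

A \emph{crossing} of a star during a time interval is an infection path that stays in the star and spans the interval. Given $T>0$, we set $W_k=[kT,(k+1)T]$.

\begin{prop}\label{pchain}
There are absolute constants $C_0$ and $\lambda_0$ such that the following holds for $\lambda\le\lambda_0$. Let $G$ be a chain of stars $S_1,\dots,S_K$ with link length $h$, each having at most $\lambda^{-3}$ leaves. Let $T=e^y$ with $y\ge(h+12)(L+4)$, and assume that
$$\bE(\tau_{S_i})\ge e^{x_i}\qquad\text{with}\qquad y+200L\le x_i\le1/\lambda,\qquad\text{for all }i.$$
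Set $\Pi=\prod_{i}(C_0e^{y-x_i})$. Then for all $i$ and $m\ge1$, with probability at least $1-\lambda^2-m\Pi$, the star $S_i$ has a crossing during $W_m$, and the endpoints of all such crossings belong to $\xi_{(m+1)T}$. In particular
\begin{equation}\label{product}
\bE(\tau_G)\ge T/(8\Pi).
\end{equation}
\end{prop}
\begin{proof}
\emph{Relays.} Say that a star is \emph{pinched} during an interval of length $4L$ if its center has no recovery mark there, while each leaf has one. This has probability at least $\lambda^4/2$, and it forces every crossing to visit the center. For $|i-j|\le1$, a \emph{relay} from $S_j$ to $S_i$ is made of three consecutive intervals, of lengths $4L$, $h$ and $4L$, with the following properties:
\begin{itemize}
\item $S_j$ is pinched during the first one;
\item an infection path spans the second one, going along the link from the center of $S_j$ to that of $S_i$ (or staying at the center if $i=j$);
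\item $S_i$ is pinched during the third one.
\end{itemize}
If $W_k$ contains a relay, then the start of any crossing of $S_j$ during $W_k$ is joined by an infection path to the end of any crossing of $S_i$ during $W_k$.

In one unit of time, a given edge carries an arrow in a given direction, and its ends have no recovery mark, with probability at least $\lambda e^{-3}$. So three given intervals form a relay with probability at least $\lambda^8e^{-h(L+3)}/4$. By our choice of $y$, and using disjoint intervals, $W_k$ contains no relay from $S_j$ to $S_i$ with probability at most $\exp(-\lambda^{-2})$.

\vspace{0.2cm}
\emph{An oriented percolation.} For $1\le i\le K$ and $k\ge0$, let $E_{i,k}$ be the event that $S_i$ has a crossing during $W_k\cup W_{k+1}$. Let $F_{i,k}$ be the event that $W_k$ contains a relay from $S_j$ to $S_i$ for every $j$ with $|i-j|\le1$. The site $(i,k)$, in column $i$ and row $k$, is \emph{open} if both events hold, and \emph{closed} otherwise. Oriented paths go from $(j,k)$ to $(i,k+1)$ with $|i-j|\le1$. The event in the proposition holds as soon as a path of open sites joins row $0$ to $(i,m)$.

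Let $q_i=2e^{y-x_i}$, $q_-=\min q_i\ge e^{-1/\lambda}$ and $q_+=\max q_i\le2\lambda^{200}$. By \eqref{geom} we have $\bP(E_{i,k}^c)\le q_i$, and by the above $\bP(F_{i,k}^c)\le q_-^9$. We claim that if a finite set $X$ of sites contains no two vertical neighbors, then
\begin{equation}\label{closed}
\bP(\text{all sites of $X$ are closed})\le\prod_{(i,k)\in X}2q_i .
\end{equation}
Indeed, fix $X_1\subset X$, and consider the event that $F$ fails on $X_1$ and $E$ fails on $X\setminus X_1$. Choose $X_2\subset X_1$, with $|X_2|\ge|X_1|/3$, whose columns are congruent modulo $3$. The events $F$ on $X_2$ depend on disjoint parts of the graphical construction, and so do the events $E$ on $X$. Each event $F$ overlaps with at most six events $E$, which we discard. The probability of our event is therefore at most
$$q_-^{9|X_2|}\,q_-^{-6|X_2|}\prod_{(i,k)\in X\setminus X_1}q_i\ \le\prod_{(i,k)\in X}q_i .$$
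Summing over $X_1$ gives \eqref{closed}.

\vspace{0.2cm}
\emph{Contours.} We use the classical contour method \cite{D}, keeping track of the columns. Suppose that $(i,m)$ is open, and that the set $\kC$ of sites joined to it by an oriented path of open sites does not meet row $0$. Note that if $(j,k)\in\kC$, $|j'-j|\le1$ and $(j',k-1)\notin\kC$, then $(j',k-1)$ is closed.

View sites as unit squares in a vertical strip of width $K$. Let $\pi$ be the interface between $\kC$ and the component of its complement in the strip that contains row $0$. Since $\kC$ is connected through sides and corners, $\pi$ is a dual path or circuit without repeated edges. If $\kC$ meets both extreme columns, then $\pi$ joins the two sides of the strip, and we call it \emph{spanning}. Otherwise $\pi$ is a circuit or has both ends on the same side, and it contains the top edge of $(i,m)$.

In all cases at least half of the horizontal edges of $\pi$ have $\kC$ above them, and the site below such an edge is closed. Along a vertical stretch of $s$ edges, $s-1$ of the adjacent sites outside $\kC$ are closed. There are no more vertical stretches than horizontal edges, and each site is counted at most three times. So $\pi$ determines at least $|\pi|/12$ closed sites. Any maximal subfamily without vertical neighbors has at least $|\pi|/36$ elements. If $\pi$ is spanning, we can choose this subfamily so that it meets every column.

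By \eqref{closed}, the probability that no open path joins row $0$ to $(i,m)$ is thus at most
$$2q_++\sum_{j\ge1}j3^j(2q_+)^{j/36}+m\prod_{l=1}^K(2q_l)\sum_{j\ge1}3^j(2q_+)^{(j/36-K)_+}.$$
For small $\lambda$ the first two terms add up to at most $\lambda^2$, and the last series is at most $3^{36K+1}$. This proves the main assertion. Finally $\Pi\le1/4$ for small $\lambda$, and taking $m=\lfloor1/(4\Pi)\rfloor$ gives \eqref{product}.
\end{proof}

\section{Proof of Theorem \ref{ttime}}
By \eqref{geom} and Markov's inequality, it is enough to show that $\log\bE(\tau_n)\sim\Lambda_n$. We prove that
\begin{equation}\label{goal}
\big|\log\bE(\tau_n)-\Lambda_n\big|\le20\,\eps\,(\Lambda_n+\Sigma_n)+o_\pn(\Lambda_n).
\end{equation}
This suffices since $\Sigma_n=O_\pn(\Lambda_n)$ and $\eps$ is arbitrary.

\subsection{The lower bound}\label{seclow}
Lemma \ref{ldeg} (iii) shows that
$$\sum_{v\notin\kS}(w_v-\theta)_+\le10\eps\Sigma_n+o_\pn(\Lambda_n).$$
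If $\kS$ is empty, it follows that $\Lambda_n\le\lambda^2\Delta_1+10\eps\Sigma_n+o_\pn(\Lambda_n)$. On the other hand Proposition \ref{pexist} and Lemma \ref{lstar} give $\log\bE(\tau_n)\ge(1-3\eps)\lambda^2\Delta_1-C\log n$ w.h.p., and we are done.

Otherwise $\Lambda_n=\theta+\sum_v(w_v-\theta)_+$. Take the chain of Proposition \ref{pexist}, with centers $u_1,\dots,u_K$. The vertices of $\kS$ that it misses have total weight at most $3L|\kS|=o(\Sigma_n)$. By Lemma \ref{lstar}, Proposition \ref{pchain} applies with
$$y=(1+2\eps)\theta\qquad\text{and}\qquad x_i=(1-4\eps)w_{u_i}\ge(1+4\eps)\theta .$$
Since $x_i-y-\log C_0\ge w_{u_i}-\theta-7\eps w_{u_i}$, we obtain
\begin{equation}\label{lowPi}
\log(T/\Pi)\ge\Lambda_n-17\eps\Sigma_n-o_\pn(\Lambda_n).
\end{equation}
Together with \eqref{product}, this is the lower bound in \eqref{goal}.

\subsection{The upper bound}\label{secup}
We fix a graph satisfying the conclusions of Lemma \ref{lhub}. By \eqref{normb} we then have $\lambda^2\|b_\kH\|^2\le2\lambda^{-\kappa/3}N$.

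A \emph{thread} from a hub $u$ to a hub $v$ consists of an arrow from $u$ to an ordinary vertex, followed by an infection path among ordinary vertices, followed by an arrow to $v$. Threads do not depend on the recovery marks of hubs. The \emph{span} of a thread is the time interval between its first and last arrows. Among ordinary vertices, the mean number of infection paths from $(z,0)$ to $(z',s)$ is the entry $(z,z')$ of the matrix $e^{s(\lambda A-I)}$, whose norm is at most $e^{-s/2}$. So the mean number of threads from $u$ to $v$ whose span meets a given interval of length $T\ge0$ is
\begin{equation}\label{count}
\lambda^2\int_0^\infty(T+s)\langle b_u,e^{s(\lambda A-I)}b_v\rangle\,ds=\lambda^2\sum_{k\ge0}(T+k+1)\langle b_u,(\lambda A)^kb_v\rangle .
\end{equation}

Consider any class of threads defined by conditions on their ends and spans, and let $Y$ be the number of threads in it. Then $\{Y=0\}$ is decreasing, and
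\begin{equation}\label{avoid}
\bP(Y=0)\ge\exp(-\bE Y).
\end{equation}
To see this, split the class according to the edges used and to the interval $[j\eta,(j+1)\eta)$ containing the first arrow. Each subclass is nonempty with a probability $q$ which is at most its mean size, and at most $\lambda\eta$. So $1-q\ge\exp(-q/(1-\lambda\eta))$. It remains to apply Harris' inequality and let $\eta\to0$.

\vspace{0.2cm}
In this subsection and in Section \ref{secdensup} we take
$$y=\min\big((1+\eps)\lambda^2\Delta_1,\,(1-3\eps)\theta\big),\qquad J=\lceil2e^y/\lambda\rceil,\qquad T=(8\theta+1)J\le e^{y+2L}.$$
A thread is \emph{forbidden} if its span meets $[0,T]$, and either it lasts more than $4\theta$, or it joins a good hub and a different hub, in either direction.

\begin{lem}\label{lforb}
The mean number of forbidden threads is at most $\lambda^3N$.
\end{lem}
\begin{proof}
By the integral in \eqref{count}, those lasting more than $4\theta$ contribute at most $Ce^{-\theta}\lambda^2\|b_\kH\|^2$. For the others, let $\tilde A$ be obtained from $\lambda A$ by multiplying the entries of thin edges by $\lambda^{-(1-2\beta)}$, and all other entries by $\lambda^{-\beta}$. Then
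$$\|\tilde A\|\le\lambda^{2\beta}\lambda^{-\beta}+C\lambda^{-\beta}\lambda^{3\beta/2}\le1/2 .$$
Consider a walk between a good hub $u$ and another hub $v$ through ordinary vertices. Its loop erasure is not short. So the walk has more than $(1-\eps)r$ thin edges, or more than $r/\beta$ edges between ordinary vertices. As $(1-2\beta)(1-\eps)\ge1-2\eps$, in both cases its weight under $\lambda A$ is at most $\lambda^{(1-2\eps)r}=e^{-(1-2\eps)\theta}$ times its weight under $\tilde A$. By the series in \eqref{count}, these threads contribute at most
$$CTe^{-(1-2\eps)\theta}\lambda^2\|b_\kH\|^2\le Ce^{-\eps\theta+2L}\lambda^{-\kappa/3}N .$$
The lemma follows since $\theta/L\to\infty$.
\end{proof}

For a hub $u$, let $\kE_u$ be the event that $u$ has a recovery mark in $[0,T]$ which lies in the span of no thread from $u$ to $u$ lasting at most $4\theta$. This event is decreasing.

\begin{lem}\label{lclean}
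With $\sigma_u=(1+\eps)w_u+Q_u$, one has $\bP(\kE_u^c)\le\exp(-e^{y-\sigma_u}/\lambda)$.
\end{lem}
\begin{proof}
By \eqref{count} with $T=0$, the mean number of threads from $u$ to $u$ whose span contains a given time is at most $\lambda^2\|b_u\|^2(1-\|\lambda A\|)^{-2}\le\sigma_u$. Cut $[0,T]$ into $J$ blocks of length $8\theta+1$. By \eqref{avoid}, the central unit interval of a block contains a suitable mark with probability at least $(1-e^{-1})e^{-\sigma_u}\ge e^{-\sigma_u}/2$. This event depends only on the block, so we have $J$ independent trials.
\end{proof}

Let $s_n=4\log n$, and let $\kE$ be the intersection of the following decreasing events:
\begin{itemize}
\item[(a)] no infection path among ordinary vertices spans $[-s_n,0]$ or $[T,T+s_n]$;
\item[(b)] there is no forbidden thread;
\item[(c)] $\kE_u$ holds for every good hub $u$;
\item[(d)] during $[0,1]$ every bad hub has a recovery mark and there is no arrow between hubs, and no thread from $\kB$ to $\kB$ has a span meeting $[0,1]$.
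\end{itemize}

We claim that on $\kE$ no infection path spans $[-s_n,T+s_n]$. By (a), such a path would visit a hub before time $0$ and after time $T$. So its excursions away from $\kH$ that meet $[0,T]$ are threads. Let $u$ be the last hub it visits up to time $0$. If $u$ is good, then it has no neighbor in $\kH$ other than itself. By (b), throughout $[0,T]$ the path is either at $u$ or in a thread from $u$ to $u$ lasting at most $4\theta$. This contradicts $\kE_u$. If $u$ is bad, then by (b) and (d) the path stays at $u$ throughout $[0,1]$, and it meets a recovery mark. This proves the claim.

Now (a) has probability at least $1-2ne^{-s_n/2}\ge1/2$. By \eqref{avoid} and Lemma \ref{lforb}, (b) has probability at least $\exp(-\lambda^3N)$. By \eqref{normb}, \eqref{count}, \eqref{avoid} and Harris' inequality, (d) has probability at least
$$\exp\big(-|\kB|-2\lambda Q'-C\lambda^2\|b_\kB\|^2\big)\ge\exp(-C\lambda^\kappa N).$$
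Finally Lemma \ref{lclean} and the inequality $1-e^{-x}\ge x/(1+x)$ give
$$-\log\bP(\kE_u)\le\log(1+\lambda e^{\sigma_u-y})\le\big((1+\eps)w_u-y\big)_++Q_u+\lambda .$$
We multiply these bounds by Harris' inequality. By \eqref{geom} we have $\bE(\tau_n)\le(T+2s_n)/\bP(\kE)$, and so
$$\log\bE(\tau_n)\le y+\sum_v\big((1+\eps)w_v-y\big)_++C\log n+C\lambda^\kappa N .$$
The last two terms are $o_\pn(\Lambda_n)$ by Lemma \ref{ldeg} (iii). The term $y$ and the term of a vertex of maximal degree add up to $(1+\eps)\lambda^2\Delta_1$. Any other term of the sum vanishes unless $y=(1-3\eps)\theta$ and $w_v\ge\theta/2$, and it is then at most $(w_v-\theta)_++7\eps w_v$. This proves the upper bound in \eqref{goal}, and the theorem. \hfill$\square$

\vspace{0.2cm}
\noindent\emph{Proof of Corollary \ref{cor}.} Part (iii) follows from Lemma \ref{ldeg} (ii). In the other two cases $L/\log n\to1/(2a-2)$. Moreover $(\Delta_i\,n^{-1/(a-1)})_{i\le k}$ converges in law to $(Z_i)_{i\le k}$ for every $k$, by classical extreme value theory. In case (i) we get $\lambda^2\Delta_2\le\theta$ w.h.p. In case (ii) the number of nonzero terms in $\Lambda_n$ is tight, so we may pass to the limit term by term. \hfill$\square$

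\section{Proof of Theorem \ref{tdens}}
Here $N\theta^{1-a}\to\infty$, and by Lemma \ref{ldeg} (ii), for fixed $x>0$,
\begin{equation}\label{mass}
\lambda\,D(\{v:w_v\ge x\theta\})\sim x^{2-a}\,n\rho_n .
\end{equation}
We show that for every $\eta>0$, w.h.p. $|\xi_{t_n}|\ge(1-\eta)n\rho_n$ and $\bE|\xi_{t_n}|\le(1+\eta)n\rho_n$. These two facts together imply the theorem.

\subsection{The lower bound}
We keep the chain and the parameters of Section \ref{seclow}, and run the process on the chain only. Let $m=\lceil t_n/T\rceil$. Since $\Sigma_n/\bar\Lambda_n$ converges in probability to a constant, and $\theta=o(\bar\Lambda_n)$, we see from \eqref{lowPi} that w.h.p. $m\Pi\le\lambda^2$, provided $\eps$ is small in terms of $\delta$. By Lemma \ref{lstar} and Proposition \ref{pchain}, each leaf is then infected at time $(m+1)T$ with probability at least
$$(1-2\eps)\lambda-\lambda^{200}-2\lambda^2\ge(1-3\eps)\lambda .$$

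Let $d$ be the total number of leaves, and $Y$ the number of those infected at this time. Let $Y'$ count the leaves which have had no recovery mark since the last arrow they received, or since time $0$ if they received none. Then $Y\le Y'$, and $Y'$ is binomial with parameters $d$ and some $q\in[\lambda/(1+\lambda),\lambda]$. Thus $\bE(Y'-Y)\le3\eps\lambda d$, and $Y'\sim\lambda d$. By Markov's inequality, $Y\ge(1-2\sqrt\eps)\lambda d$ with probability at least $1-3\sqrt\eps-o(1)$.

By Proposition \ref{pexist}, Lemma \ref{ldeg} (iii) and \eqref{mass}, w.h.p. $\lambda d\ge(1-2\eps)(1+10\eps)^{2-a}n\rho_n$. Since $|\xi_{t_n}|$ stochastically dominates $Y$ and $\eps$ is arbitrary, the lower bound follows.

\subsection{The upper bound}\label{secdensup}
By monotonicity it is enough to consider the time $t=e^\theta$. We use the notation of Section \ref{secup}. Now w.h.p. $y=(1-3\eps)\theta$, and $T\le t/4$. For a hub $u$ let $p_u=\bP(u\in\xi_{t/2})$, and let $U_0=\{v:w_v\ge(1-5\eps)\theta\}$.

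We first show that few hubs outside $U_0$ have $p_u>\lambda$. Shift time so that the process starts at $T-t/2\le-t/4$ and is observed at time $T$. Let $u$ be a good hub for which $\kE_u$ holds. An infection path reaching $(u,T)$ cannot spend all of $[0,T]$ at $u$ and in threads from $u$ to $u$ lasting at most $4\theta$. So either it uses a forbidden thread ending at $u$, or it stays among ordinary vertices from its start until it jumps to $u$ after time $0$. Let $f_u$ be the mean number of threads and paths of these two kinds. Then $p_u\le\bP(\kE_u^c)+f_u$, and by Lemma \ref{lforb},
$$\sum_{u\text{ good}}f_u\le\lambda^3N+2\sqrt n\,\|b_\kH\|\,e^{-t/8}\le2\lambda^3N .$$
If $u\notin U_0$ is good, $Q_u\le1$ and $f_u\le\lambda/2$, then $\sigma_u\le y$, and Lemma \ref{lclean} gives $p_u\le\lambda$. Therefore the set $U_1$ of hubs outside $U_0$ with $p_u>\lambda$ satisfies
$$|U_1|\le|\kB|+Q+4\lambda^2N\le2\lambda^\kappa N,\qquad\text{and so}\qquad w(U_1)\le2\theta\lambda^\kappa N .$$

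An ordinary vertex infected at time $t$ is reached by a path which either avoids $\kH$ during $[t/2,t]$, or leaves $\kH$ for the last time in this interval. In the second case it leaves an infected hub, and the rest of the path is independent of the past. Hence
\begin{equation}\label{prev}
\bE|\xi_t|\le|\kH|+ne^{-t/4}+\lambda\,\big\langle b_{U_0}+b_{U_1}+\lambda b_\kH,\ (I-\lambda A)^{-1}\one\big\rangle ,
\end{equation}
where $\one$ is the constant vector. The first two terms are $o(n\rho_n)$, since $n\rho_n$ is of order $\lambda^{-1}N\theta^{2-a}$.

To bound the last term, let $U'$ be either $U_0$ or $\kH$, and let $B_k$ be the set of ordinary vertices within distance $k+1$ of $U'$. Counting self-avoiding paths with \eqref{pairs}, we find that the mean of $|B_k|$ given the degrees is w.h.p. at most $C^{k+1}D(U')$ for all $k$. By Markov's inequality,
$$\sup_{k\ge1}\,(2C)^{-k}|B_k|=O_\pn(D(U')).$$
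For $U\subset U'$ the vector $A^kb_U$ is supported on $B_k$. So the Cauchy--Schwarz inequality, \eqref{normb} and Lemma \ref{lhub} (i) give
\begin{align*}
\langle b_U,(I-\lambda A)^{-1}\one\rangle&\le D(U)+\|b_U\|\sum_{k\ge1}\|\lambda A\|^k|B_k|^{1/2}\\
&\le D(U)+o_\pn(1)\sqrt{(D(U)+Q)\,D(U')}.
\end{align*}
We apply this with $(U,U')$ equal to $(U_0,U_0)$, $(U_1,\kH)$ and $(\kH,\kH)$. Recall that $D(U_0)$ is of order $\lambda^{-2}N\theta^{2-a}$, while $D(U_1)\le2\theta\lambda^{\kappa-2}N$, $D(\kH)\le\lambda^{-2-\kappa/3}N$ and $Q\le\lambda^\kappa N$. Then \eqref{prev} and \eqref{mass} yield
$$\bE|\xi_t|\le(1+o_\pn(1))\,\lambda D(U_0)\sim(1-5\eps)^{2-a}\,n\rho_n .$$
As $\eps$ is arbitrary, the proof is complete. \hfill$\square$

\section{Extension to fixed infection rates}\label{secfixed}
Our results carry over to the setting of \cite{CD,MMVY,MVY}, where $n$ tends to infinity first. Note that for fixed $\lambda$, neither $\bar\Lambda_n/n$ nor $\rho_n$ depends on $n$.

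\begin{coro}
Assume \eqref{tail}. For every $\delta\in(0,1)$ there is $\lambda_1>0$ such that, for every fixed $\lambda\le\lambda_1$ and every sequence $t_n\to\infty$ with $\log t_n\le(1-\delta)\bar\Lambda_n$,
$$\limsup_{n\to\infty}\ \pn\left(\Big|\frac{\log\tau_n}{\bar\Lambda_n}-1\Big|+\Big|\frac{|\xi_{t_n}|}{n\rho_n}-1\Big|>\delta\right)\le\delta .$$
\end{coro}
\begin{proof}
Otherwise there are rates $\lambda_k\to0$ and, for each $k$, arbitrarily large sizes $n_k$ at which this probability exceeds $\delta$. Choose $n_k$ increasing and so large that $\lambda_k\ge k\lambda^*_{n_k}$ and the corresponding time is at least $e^{\theta}$. This contradicts Corollary \ref{cor} (iii) and Theorem \ref{tdens} along $(n_k)$.
\end{proof}

Two limits of the method should be mentioned. The assumption $a>3$ is essential, since it is what keeps the hubs at logarithmic distance from each other. We also use that the degrees are not truncated. With a cutoff far below $n^{1/(a-1)}$, rare groups of nearby hubs should govern the extinction time below the threshold, and our upper bound is too crude to capture them.

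\end{document}
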